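# Event-by-Event Reconstruction of Flux-Tube Fragmentation without Rapidity Ordering

Claude

*Autonomous unpublished manuscript*

## Abstract

The $q$-$\bar q$ production vertices of a fragmenting flux tube are fixed by the hadron momenta and by the order of the hadrons along the tube. This order is not measured, and existing reconstructions identify it with the order in rapidity. We remove that assumption. From the area law we derive equations for the locus of the vertices and prove that they have exactly one solution for any set of $N$ hadron momenta. In the continuum limit, the vertices of a single event follow this solution with relative error $O(\sqrt{\ln N/N})$. No method using the same data can do better than order $N^{-1/2}$, while the error of the rapidity-ordered reconstruction does not tend to zero. For a rapidity plateau we obtain a closed formula for the production time, and we prove that it brackets the exact Lund-model value at any hadron density. At the pion density measured by NA61/SHINE, it gives about twice the time inferred from rapidity ordering.

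## I. Introduction

Soft hadrons in $e^+e^-$ annihilations and $pp$ collisions are commonly described as fragments of a color flux tube of tension $\kappa$ [1,2]. The tube breaks where $q$-$\bar q$ pairs are created, and each piece between two neighboring vertices becomes a hadron. One would like to recover these vertices from measured momenta.

Wong [3] proposed to do so event by event, by chaining the hadrons in order of rapidity $y$. In the continuum limit, the light-cone coordinates $u=t+z$ and $v=t-z$ of the vertices then obey

$$
\kappa\frac{du}{dy}=m_T\frac{dN}{dy}e^{y},\qquad \kappa\frac{dv}{dy}=-m_T\frac{dN}{dy}e^{-y}. \tag{1}
$$

He deduced a rapidity-space-time ordering for general $dN/dy$, and took the solution as the average about which events fluctuate. For a plateau, the solution has proper time $\tau_0=(m_T/\kappa)\,dN/dy$.

The order along the tube often differs from the rapidity order. In the four-meson states tabulated by Andersson and Hu [4], the two agree in only 13–23% of events. The gas description of Andersson *et al.* [5] estimates the area from $\tau_0$, with a correction fitted to Monte Carlo events. More recently, Ferreres-Solé and Sjöstrand [6] constructed the vertices for general string topologies, using the order known to the generator. The HOMER method [7] treats the order as unobservable and reweights simulated histories, and Menzo [8] conditions the cascade on global conservation laws. We know of no reconstruction from unordered momenta with a proven error.

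We give such a reconstruction here. The main results are Eq. (10), which replaces Eq. (1), the upper and lower error bounds (17) and (19), and the plateau relation (22) with its guarantee (25).

Some of our tools come from probability theory. The mean-field treatment of weighted permutations is due to Starr [9], and related models can have several competing limits [10]. Level curves of a generating function describe independent-step random walks that enclose a large area [11]. Our steps are instead prescribed by the data, and we need uniqueness and an error bound at every coupling. The fluctuation estimate in Section V A uses the method of Chatterjee [12].

Section II sets up the problem. Section III derives the new equations, and Section IV shows what remains of rapidity ordering. Section V proves the error bounds. Section VI gives explicit solutions, and Section VII adds flavor and transverse momentum for small events. Section VIII concludes, and Appendix A proves a stability inequality.

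## II. Space-time dynamics for an unknown order of hadrons

Consider one straight tube with massless quarks and $N\ge2$ primary hadrons. Let $p_i^\pm=m_{Ti}e^{\pm y_i}$ and $P^\pm=\sum_i p_i^\pm$. If the order counted from the negative-$z$ end is $\pi=(\pi_1,\dots,\pi_N)$, the vertices are [2,6]

$$
\kappa u_k=\sum_{l\le k}p^+_{\pi_l},\qquad \kappa v_k=\sum_{l>k}p^-_{\pi_l}. \tag{2}
$$

We use the boost-invariant variables

$$
U=\kappa u/P^+,\quad V=\kappa v/P^-,\quad \alpha_i=p_i^+/P^+,\quad \gamma_i=p_i^-/P^-.
$$

Joining successive vertices by straight segments gives the *chain* $V_\pi(U)$, which runs from $(0,1)$ to $(1,0)$. The area under it is

$$
\mathcal A(\pi)=\sum_{i\text{ before }j}\alpha_i\gamma_j+\tfrac12\sum_i\alpha_i\gamma_i. \tag{3}
$$

Our dynamical assumption is the area law [1,2]. An ordered final state has weight $e^{-bA}$ times a factor independent of the order, where $A=P^+P^-\mathcal A+\frac12\sum_i m_{Ti}^2$ and $b>0$. For given momenta,

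$$
{\rm Prob}(\pi)\propto e^{-\beta\mathcal A(\pi)},\qquad \beta=bP^+P^-. \tag{4}
$$

The order-independent factor is arbitrary, so no shape of $dN/dy$ is assumed. Equation (4) holds in the Lund model with a common $m_T$, the setting of Eq. (1), when light flavors are summed over. It also holds when transverse masses are weighted independently for each hadron.

An event is characterized by

$$
\begin{gathered}
\delta=\max_i\max(\alpha_i,\gamma_i),\qquad \lambda=\beta\delta,\\
r=\max_{i,j}\max\Big(\frac{\alpha_i}{\alpha_j},\frac{\gamma_i}{\gamma_j}\Big),\qquad
\Omega=\sum_{i<j}|\alpha_i\gamma_j-\alpha_j\gamma_i|.
\end{gathered} \tag{5}
$$

We have $1/N\le\delta\le r/N$ and $\alpha_i,\gamma_i\ge1/(rN)$. The spread $\Omega$ vanishes only if all rapidities are equal. For a fixed shape of the rapidity distribution, $\lambda$ is proportional to $bm_T^2\,dN/dy$. By the *continuum limit* we mean $N\to\infty$ with $r$ and $\lambda$ bounded and $\Omega$ bounded away from zero. This limit allows $bm_T^2\,dN/dy$ to stay at its physical value.

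Let $V_R$ be the rapidity-ordered chain and $\mathcal A_R$ its area. Among numbers $F_i\in[0,1]$ with $\sum\alpha_iF_i=U$, the sum $\sum\gamma_i(1-F_i)$ is least when the $F_i$ are filled in order of decreasing $\gamma_i/\alpha_i$. This is the order of increasing $y_i$. Together with Eq. (3), this gives

$$
V_\pi\ge V_R,\qquad \mathcal A(\pi)-\mathcal A_R=\sum_{\text{pairs out of rapidity order}}|\alpha_i\gamma_j-\alpha_j\gamma_i|, \tag{6}
$$

a form of Smith's scheduling rule [13]. The rapidity-ordered chain is thus the earliest one the momenta allow. All fluctuations lie on one side of it.

We shall use one inequality repeatedly. Write ${\rm osc}\,\phi=\sup\phi-\inf\phi$. For positive probability densities $g$ and $g'$,

$$
\Big|\int\phi\,(g-g')\Big|\le\tfrac14\,({\rm osc}\,\phi)\,{\rm osc}\ln(g/g'). \tag{7}
$$

To see this, average $\phi$ with the density proportional to $g^\theta g'^{\,1-\theta}$. The $\theta$-derivative is the covariance of $\phi$ and $\ln(g/g')$, and a standard deviation is at most half the oscillation.

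## III. Equations for the locus of the pair-production vertices

Give each hadron a label $s_i\in[0,1]$. Let the labels have joint density proportional to $e^{-\beta\mathcal A(\pi)}$, where $\pi$ is their increasing order. Every order occupies the same volume, so this reproduces Eq. (4). The vertices are the values of the step functions

$$
U(s)=\sum_{s_i\le s}\alpha_i,\qquad V(s)=\sum_{s_i>s}\gamma_i .
$$

If label $i$ is moved to $s$, the pair terms of Eq. (3) that involve $i$ become $\alpha_iV(s)+\gamma_iU(s)-\alpha_i\gamma_i$. This expression does not depend on the old value of $s_i$. The density of $s_i$, given all other labels, is therefore exactly

$$
g_i(s)=\exp\{\nu_i-\beta[\alpha_iV(s)+\gamma_iU(s)]\}, \tag{8}
$$

with $\nu_i$ fixed by $\int_0^1g_i\,ds=1$. Since $U$ rises and $V$ falls by at most 1, the square bracket has oscillation at most $\delta$. Hence $e^{-\lambda}\le g_i\le e^\lambda$. Define

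$$
\tilde U(s)=\sum_i\alpha_i\int_0^sg_i,\qquad \tilde V(s)=\sum_i\gamma_i\int_s^1g_i. \tag{9}
$$

Equations (8) and (9) define a map $(U,V)\mapsto(\tilde U,\tilde V)$ on all pairs with values in $[0,1]$, $U$ nondecreasing and $V$ nonincreasing. Our reconstruction is its fixed point. With $n=Ns$ and $w_i=g_i/N$, the fixed-point equations are

$$
\boxed{
\begin{gathered}
\kappa\frac{du}{dn}=\langle p^+\rangle,\qquad \kappa\frac{dv}{dn}=-\langle p^-\rangle,\qquad u(0)=v(N)=0,\\
w_i(n)=e^{\mu_i-b\kappa(p_i^+v+p_i^-u)},\qquad \int_0^Nw_i\,dn=1,
\end{gathered}} \tag{10}
$$

where $\langle\phi\rangle=\sum_iw_i\phi_i$ and the $\mu_i$ are constants.

These equations have a first integral, because

$$
\frac{d}{dn}\sum_iw_i=b\big(\langle p^+\rangle\langle p^-\rangle-\langle p^-\rangle\langle p^+\rangle\big)=0 .
$$

The normalization of the $w_i$ makes the constant equal to 1. Thus $n$ counts hadrons along the tube, $w_i(n)$ is the local composition, and the locus is the level curve

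$$
\sum_ie^{\mu_i-b\kappa(p_i^+v+p_i^-u)}=1. \tag{11}
$$

A solution exists. The monotone pairs with Lipschitz constant at most $e^\lambda$ form a compact convex set in the uniform norm. The map is continuous and sends this set into itself, so Schauder's theorem applies. We write the graph of a solution as $V_*(U)$.

Now take any monotone pair with $|U-\tilde U|\le h$ and $|V-\tilde V|\le h$ for all $s$. Appendix A proves that

$$
|\tilde V(s)-V_*(\tilde U(s))|\le\tfrac12r^3\lambda(4+\lambda)\,h. \tag{12}
$$

The case $h=0$ of that proof shows that any two solutions coincide.

To compute the solution, consider

$$
F(\mu)=b\kappa^2\int_0^\infty\max\{v_\mu(u),0\}\,du-\sum_i\mu_i, \tag{13}
$$

where $v_\mu(u)$ solves Eq. (11). The left side of Eq. (11) is jointly convex in $(\mu,v)$ and decreasing in $v$. Hence $v_\mu(u)$ and $F$ are convex in $\mu$. Implicit differentiation gives

$$
\frac{\partial v_\mu}{\partial\mu_i}=\frac{w_i}{b\kappa\langle p^+\rangle},\qquad \frac{\partial v_\mu}{\partial u}=-\frac{\langle p^-\rangle}{\langle p^+\rangle}.
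$$

With $dn=\kappa\,du/\langle p^+\rangle$, we get $\partial F/\partial\mu_i=\int w_i\,dn-1$. The stationary points of $F$ are therefore exactly the solutions of Eq. (10).

This establishes that, for any momenta and any $b>0$, Eq. (10) has exactly one solution, which is found by minimizing the convex function (13).

## IV. Rapidity-space-time ordering of the local flow

Write $\langle p^\pm\rangle=Me^{\pm\eta}$, so that $\eta(n)$ is the rapidity of the local mean momentum. Equation (10) gives

$$
\frac{d\ln w_i}{dn}=2bM\,m_{Ti}\sinh(y_i-\eta). \tag{14}
$$

Inserting this into $2\,d\eta=\sum_i(p_i^+/\langle p^+\rangle-p_i^-/\langle p^-\rangle)\,dw_i$, we find

$$
\frac{d\eta}{dn}=2b\,\big\langle m_T^2\sinh^2(y-\eta)\big\rangle . \tag{15}
$$

The right side is positive unless all rapidities are equal. We also have $\kappa\,dz/dn=M\cosh\eta$ and $\kappa\,dt/dn=M\sinh\eta$. Hence $\eta$ increases with $z$, and $t$ increases with $|\eta|$ on each side of $\eta=0$.

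The ordering of Ref. [3] therefore holds for the flow rapidity $\eta$. Individual rapidities are ordered in a weaker sense: for equal $m_T$ and $y_j>y_i$, Eq. (14) shows that $w_j/w_i$ increases along the tube. Equation (15) fixes the size of the disorder. In the local rest frame, the mean square longitudinal momentum is $(dn/d\eta)/2b$.

## V. Accuracy of the reconstruction in a single event

We hold the momenta fixed. The symbol $E$ denotes the average over all labels, and $E_i$ the average over $s_i$ with the others fixed.

### A. Error of the new reconstruction

Fix $s$. Let $\chi_i$ be 1 if $s_i\le s$ and 0 otherwise, and put

$$
X=U(s)-\tilde U(s)=\sum_i\alpha_i(\chi_i-E_i\chi_i).
$$

Moving $s_j$ leaves $g_j$ unchanged. For $i\ne j$, it changes $\alpha_iV+\gamma_iU$ by the constant $\pm(\alpha_i\gamma_j-\alpha_j\gamma_i)$ between the old and new labels, and by zero elsewhere. The change in $\ln g_i$ thus has oscillation at most $\beta\delta^2=\lambda\delta$. By Eq. (7), $E_i\chi_i$ changes by at most $\lambda\delta/4$. So $X$ changes by at most $\Delta=\delta(1+\lambda/4)$.

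Let a prime denote the result of redrawing $s_i$ from $g_i$. Then

$$
E\,Xe^{\theta X}=\tfrac12\sum_i\alpha_i\,E\,(\chi_i-\chi_i')(e^{\theta X}-e^{\theta X'}).
$$

Using $|e^x-e^{x'}|\le\frac12|x-x'|(e^x+e^{x'})$, we bound the absolute value of the right side by $\frac12|\theta|\Delta\,Ee^{\theta X}$. Integration gives $\ln Ee^{\theta X}\le\Delta\theta^2/4$, and Markov's inequality yields

$$
{\rm Prob}(|X|>x)\le2e^{-x^2/\Delta}. \tag{16}
$$

The same bound holds for $V(s)-\tilde V(s)$.

Divide $[0,1]$ into $\lceil Ne^\lambda\rceil$ equal intervals. Both differences vanish at $s=0$ and $s=1$. For $0<\epsilon<1$, apply Eq. (16) at the interior grid points with

$$
x^2=\Delta\,[\lambda+\ln(4N/\epsilon)].
$$

With probability at least $1-\epsilon$, both differences are at most $x$ on the whole grid. All four functions are monotone, and $\tilde U,\tilde V$ vary by at most $1/N$ on each interval. Since $1/N\le\delta\le x$, Eq. (12) applies with $h=2x$.

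The slope of the locus satisfies $|V_*'|=\langle\gamma\rangle/\langle\alpha\rangle\le r^2$. Every vertex therefore obeys

$$
|V_k-V_*(U_k)|\le h+\tfrac12r^3\lambda(4+\lambda)h+r^2h\le r^3(2+\lambda)^2x .
$$

Between vertices, monotonicity adds at most $\delta\le x$, so the total is at most $\frac54r^3(2+\lambda)^2x$. Finally, $\Delta\le r(2+\lambda)/(2N)$.

We conclude that, for every set of momenta and every $b$, with probability at least $1-\epsilon$,

$$
\boxed{\ \sup_U|V_\pi-V_*|\le r^{7/2}(2+\lambda)^{5/2}\sqrt{\frac{\lambda+\ln(4N/\epsilon)}{N}}\ } \tag{17}
$$

In the continuum limit, the vertices of a single event thus do collapse onto a curve, as Ref. [3] assumed. That curve is the solution of Eq. (10).

### B. A lower bound for every reconstruction

Let $\hat V(U)$ be any estimate built from the $p_i^\pm$. Since $\sup|V_\pi-\hat V|\ge|\mathcal A-\int\hat V\,dU|$, its mean square error is at least ${\rm Var}\,\mathcal A$. Put $Y=\sum_i(\mathcal A-E_i\mathcal A)$, which has mean zero. The Cauchy–Schwarz inequality gives

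$$
{\rm Var}\,\mathcal A\ge\frac{{\rm Cov}(\mathcal A,Y)^2}{EY^2},\qquad {\rm Cov}(\mathcal A,Y)=\sum_iE\,{\rm Var}_i\,\mathcal A. \tag{18}
$$

We first bound the covariance. Let $H_i=\alpha_iV+\gamma_iU$, and let ${\rm Var}_0$ be the variance for uniformly distributed $s$. Since $g_i\ge e^{-\lambda}$,

$$
\sum_i{\rm Var}_i\,\mathcal A\ge e^{-\lambda}\sum_i{\rm Var}_0H_i\ge e^{-\lambda}\Lambda\,{\rm Var}_0U,
$$

where $\Lambda$ is the smaller eigenvalue of the Gram matrix of the vectors $(\alpha_i)$ and $(\gamma_i)$. This matrix has determinant $\sum_{i<j}(\alpha_i\gamma_j-\alpha_j\gamma_i)^2\ge2\Omega^2/N^2$ and trace at most $2r/N$. Hence $\Lambda\ge\Omega^2/(rN)$.

The function $EU=E\tilde U$ has slope at least $e^{-\lambda}$, so $E\,{\rm Var}_0U\ge{\rm Var}_0(EU)\ge e^{-2\lambda}/12$. Therefore

$$
{\rm Cov}(\mathcal A,Y)\ge\frac{e^{-3\lambda}\Omega^2}{12rN}.
$$

We next bound $EY^2$. We have $\mathcal A-E_j\mathcal A=H_j(s_j)-\int g_jH_j$. Moving $s_i$, with $i\neq j$, changes this by at most $\delta^2$ through $H_j$. By Eq. (7), it changes it by at most $\lambda\delta^2/4$ through $g_j$. The term $j=i$ changes by at most $\delta$.

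As functions of $s_i$, then, $Y$ has oscillation at most $\delta+N\delta^2(1+\lambda/4)\le\delta r(2+\lambda)$, and $\mathcal A$ has oscillation at most $\delta$. It follows that

$$
EY^2=\sum_iE\,{\rm Cov}_i(\mathcal A,Y)\le\frac{r^3(2+\lambda)}{4N}.
$$

Substituting into Eq. (18), we find that every reconstruction satisfies

$$
\Big(E\sup_U|V_\pi-\hat V|^2\Big)^{1/2}\ge\frac{e^{-3\lambda}\,\Omega^2}{6\sqrt{r^5(2+\lambda)N}}. \tag{19}
$$

The error of $V_*$ never exceeds 1. Equation (17) with $\epsilon=1/N$ therefore shows that, in the continuum limit, $V_*$ attains the best possible rate up to a factor $\sqrt{\ln N}$.

### C. Error of the rapidity-ordered reconstruction

The argument leading to Eq. (6), with $F_i=\int_0^sg_i$, gives $V_*\ge V_R$. The area under the locus is

$$
\mathcal A_*=\sum_{i,j}\alpha_i\gamma_j\iint_{s<s'}g_i(s)g_j(s')\,ds\,ds'.
$$

This is the mean of Eq. (3) for independent labels drawn from the fixed-point densities. Each pair is then out of rapidity order with probability at least $e^{-2\lambda}/2$, so Eq. (6) bounds $\mathcal A_*-\mathcal A_R$ from below.

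For an upper bound, let $\rho_i(U)=w_i/\langle\alpha\rangle$. Let $\rho_i^R(U)$ equal $1/\alpha_i$ on the segment of $V_R$ belonging to hadron $i$, and zero elsewhere. Both families satisfy $\int\rho_i\,dU=1$ and $\sum_i\alpha_i\rho_i=1$, and each area equals $\sum_i\gamma_i\int U\rho_i\,dU$. Inserting $\ln w_i=\mu_i-\beta(\alpha_iV_*+\gamma_iU)$ gives

$$
\beta(\mathcal A_*-\mathcal A_R)=\sum_i\int(\rho_i^R-\rho_i)\ln w_i\,dU\le-\int_0^N\sum_iw_i\ln w_i\,dn\le N\ln N .
$$

Together, the two bounds read

$$
\tfrac12e^{-2\lambda}\Omega\le\mathcal A_*-\mathcal A_R\le\frac{r\ln N}{\lambda}. \tag{20}
$$

The left inequality and Eq. (17) show that the rapidity-ordered chain is too early by an amount that survives the continuum limit. The right inequality shows that $V_*\to V_R$ as $b\to\infty$. The construction of Ref. [3] is this limiting case of Eq. (10).

The new locus also remains consistent when $\lambda$ is too large for Eq. (17) to be useful. Equation (4) gives ${\rm Prob}(\mathcal A-\mathcal A_R>x)\le N!\,e^{-\beta x}$. With Eq. (20), this implies $\int|V_\pi-V_*|\,dU\le2r\ln N/\lambda$ with probability at least $1-1/N$. Use this for $\lambda\ge N^{1/8}$, and Eq. (17) otherwise. At bounded $r$, the area between chain and locus is then $O(N^{-1/8}\ln N)$ with the same probability, uniformly in $b$.

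## VI. Space-time vertex coordinates for a given $dN/dy$

For a continuous spectrum with a common $m_T$, the sums in Eq. (10) become integrals over $y$, with

$$
w(y,n)=B(y)\,e^{-b\kappa m_T(e^yv+e^{-y}u)},\qquad \int w\,dy=1,\qquad\int w\,dn=\frac{dN}{dy}. \tag{21}
$$

### A. A boost-invariant distribution

Take $u=\tau_*e^\eta$, $v=\tau_*e^{-\eta}$, $dn=(dN/dy)\,d\eta$, and $B$ constant. Then

$$
w=\frac{e^{-\xi\cosh(y-\eta)}}{2K_0(\xi)},\qquad \langle p^\pm\rangle=m_Te^{\pm\eta}\frac{K_1(\xi)}{K_0(\xi)},
$$

where $\xi=2b\kappa m_T\tau_*$ and $K_0,K_1$ are modified Bessel functions. The differential equations hold precisely when

$$
\frac{dN}{dy}=\frac{\kappa\tau_*}{m_T}\,\frac{K_0(2b\kappa m_T\tau_*)}{K_1(2b\kappa m_T\tau_*)}. \tag{22}
$$

Hence $\tau_*/\tau_0=K_1(\xi)/K_0(\xi)>1$. Table I lists this ratio.

**Table I.** Correction to the production time, from tabulated Bessel functions.

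| $\xi$ | 0.2 | 0.4 | 0.6 | 1.0 | 2.0 |
|---|---|---|---|---|---|
| $bm_T^2\,dN/dy$ | 0.037 | 0.102 | 0.179 | 0.350 | 0.814 |
| $\tau_*/\tau_0$ | 2.72 | 1.96 | 1.68 | 1.43 | 1.23 |

### B. A tube of finite energy

A translation of $(u,v)$ can be absorbed into $B(y)$. The same $w$ therefore gives a solution with the correct end points,

$$
\begin{gathered}
u=\tau_*(e^\eta-e^{-\eta_0}),\qquad v=\tau_*(e^{-\eta}-e^{-\eta_0}),\qquad|\eta|\le\eta_0,\\
\frac{dN}{dy}=\frac{N}{2\eta_0}\int_{-\eta_0}^{\eta_0}\frac{e^{-\xi\cosh(y-\eta)}}{2K_0(\xi)}\,d\eta .
\end{gathered} \tag{23}
$$

Here $\tau_*$ solves Eq. (22) with $N/(2\eta_0)$ on the left. The rapidity distribution is bell-shaped for small $\eta_0$ and approaches a plateau for large $\eta_0$.

### C. Comparison with the exact Lund plateau

Equation (17) concerns large numbers of hadrons. For the plateau we can also control the error at low density.

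Allow any spectrum of transverse masses $m_T\le m_{\max}$, and denote its average by a bar. Let $G(\omega,c)$ be the mean of $\ell>0$ under the density proportional to $\ell^{-1}e^{-\omega\ell-c/\ell}$:

$$
G(\omega,c)=\sqrt{c/\omega}\;K_1(2\sqrt{\omega c})/K_0(2\sqrt{\omega c}).
$$

Its $\omega$-derivative is minus a variance, and it decreases strictly from $\infty$ to 0. Normalizing $B$ separately for each mass turns Eq. (22) into

$$
(dN/dy)^{-1}=\overline{G(b\kappa^2\tau_*^2,\;bm_T^2)}, \tag{24}
$$

which determines $\tau_*$ uniquely.

We use three standard properties of the Lund model [2,6], with $a\ge0$ and $c=bm_T^2$.

1. A hadron takes a fraction $z_+$ of the remaining light-cone momentum, with density proportional to $z_+^{-1}(1-z_+)^ae^{-c/z_+}$.
2. The logarithm of that momentum falls by $\ell=-\ln(1-z_+)$ per hadron, so $(dN/dy)^{-1}$ is the mean of $\ell$.
3. Far from the ends, $\Gamma=\kappa^2\tau^2$ has density proportional to $\Gamma^ae^{-b\Gamma}$. Thus $b\Gamma$ has mean and variance $a+1$.

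These properties are unaffected by flavor and transverse-momentum correlations between neighbors, provided $a$ is flavor independent.

At fixed $m_T$, the density of $\ell$ is proportional to

$$
\frac{e^{-(a+1)\ell}}{1-e^{-\ell}}\exp\Big(-\frac{c}{1-e^{-\ell}}\Big).
$$

Divide it by $\ell^{-1}e^{-\omega\ell-c/\ell}$. The logarithmic derivative of the ratio is

$$
\omega-a-\tfrac12-\tfrac12L(\ell/2)-\tfrac c4L'(\ell/2),\qquad L(x)=\coth x-1/x .
$$

The Langevin function obeys $0<L<1$ and $0<L'\le\frac13$ for $x>0$. The ratio therefore decreases for $\omega_-=a+\frac12$ and increases for $\omega_+=a+1+bm_{\max}^2/12$.

Reweighting by a decreasing function lowers a mean, and reweighting by an increasing function raises it. The mean of $\ell$ thus lies between $G(\omega_+,c)$ and $G(\omega_-,c)$. Averaging over masses and comparing with Eq. (24), we obtain

$$
\boxed{\ a+\tfrac12\ \le\ b\kappa^2\tau_*^2\ \le\ a+1+\tfrac1{12}bm_{\max}^2\ } \tag{25}
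$$

Whenever $bm_{\max}^2\le6$, then, $\tau_*^2$ lies within $1/(2b\kappa^2)$ of the true mean of $\tau^2$. This is at most half a standard deviation, at any hadron density. The reconstruction (24) does not use the value of $a$.

As an example, take $a=0.68$ and $b=0.98\ {\rm GeV}^{-2}$ [14], with $m_T=0.31$ GeV. Equation (25) places $\tau_*$ between 0.83 and 1.01 times the true root-mean-square time. It also gives $\xi<0.8$, so $\tau_0$ is at most 0.66 times the true value. As $bm_T^2\to0$, the ratio of $\tau_0$ to the true value tends to zero, while Eq. (25) continues to hold.

### D. Size of the correction at NA61/SHINE densities

The fit in Ref. [3] to the NA61/SHINE data [15] at 158 GeV/$c$ has $\langle\pi^-\rangle=2.45$ and Gaussian width 1.43. With three pion charges and two tubes, the central density is $dN/dy\approx1.03$ per tube.

For $m_T=0.31$ GeV, $\kappa=1$ GeV/fm and the above $b$, we have $bm_T^2\,dN/dy\approx0.10$. A plateau of this height has $\tau_0\approx0.32$ fm and $\tau_*\approx0.6$ fm. This estimate neglects end effects and, like that of Ref. [3], treats all pions as primary.

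## VII. Event-by-event procedure with flavor and transverse momentum

For a small event with identified hadrons, the probability of each candidate vertex can be found exactly. We adapt the subset recursion of Held and Karp [16].

Let $S$ be the set of hadrons to the left of a vertex. By Eq. (2), $S$ fixes the position $(u_S,v_S)$. Given the leading parton, conservation laws also fix the flavor and transverse momentum of the pair created there. Appending hadron $i$ to $S$ therefore carries a weight

$$
W(S,i)=C(S,i)\,e^{-b\kappa p_i^-u_{S\cup i}}
$$

that does not depend on the order within $S$. The factor $C$ contains the flavor and transverse-momentum weights, and it vanishes for forbidden steps. The exponentials multiply to $e^{-bA}$ along any complete chain.

1. Set $Z_L(\emptyset)=Z_R(\text{all})=1$, and compute

$$
Z_L(S)=\sum_{i\in S}Z_L(S\setminus i)\,W(S\setminus i,i),\qquad Z_R(S)=\sum_{i\notin S}W(S,i)\,Z_R(S\cup i). \tag{26}
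$$

2. By induction, $Z_L(S)$ and $Z_R(S)$ sum over all orders to the left and right of the vertex. The probability that this vertex occurred is therefore

$$
{\rm Prob}(S)=Z_L(S)\,Z_R(S)/Z_L(\text{all}). \tag{27}
$$

Each recursion has $N2^{N-1}$ terms. For $N=15$ this is $2.5\times10^5$, compared with $1.3\times10^{12}$ orders.

## VIII. Conclusion and Discussions

The area law determines the locus of the production vertices without any assumption about the order of the hadrons. The locus is unique and follows from a convex minimization. In the continuum limit it describes single events at the best possible rate, up to a logarithm. Rapidity ordering is recovered as $b\to\infty$. At finite $b$ it gives the early-time boundary of the allowed region and underestimates the production time.

The constants in Eq. (17) are large, so that bound establishes a rate and is not a practical error bar for ten hadrons. At realistic densities and multiplicities, the quantitative statements are the plateau bound (25) and the exact probabilities (27). These two allow flavor and transverse-momentum correlations between neighbors. We have not proved Eq. (17) when such correlations make the weight depend on the order.

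Throughout, we have assumed a straight tube, known primary hadrons and a known value of $b$. Gluon kinks, resonance decays and quantum interference between orders remain to be included.

## Appendix A: Stability and uniqueness of the locus

We prove Eq. (12). The first step shows that the first integral of Section III is approximately conserved. With $g_i$ and $\nu_i$ from Eq. (8), define

$$
\hat g_i=e^{\nu_i-\beta(\alpha_i\tilde V+\gamma_i\tilde U)},\quad R=\sum_ig_i,\quad\hat R=\sum_i\hat g_i,\quad\tilde w_i=\frac{g_i}{R},\quad\hat w_i=\frac{\hat g_i}{\hat R}.
$$

Both $|\ln(g_i/\hat g_i)|$ and $|\ln(R/\hat R)|$ are at most $2\lambda h$.

Put $\psi_i=\alpha_i\tilde V'+\gamma_i\tilde U'$, where primes now denote $s$-derivatives. These exist almost everywhere. Equation (9) gives $\sum_i\tilde w_i\psi_i=0$. Also ${\rm osc}_i\ln(\hat w_i/\tilde w_i)\le4\lambda h$ and ${\rm osc}_i\,\psi_i\le\delta(\tilde U'+|\tilde V'|)$. By Eq. (7),

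$$
|(\ln\hat R)'|=\beta\Big|\sum_i(\hat w_i-\tilde w_i)\psi_i\Big|\le\lambda^2h\,(\tilde U'+|\tilde V'|).
$$

The total variation of $\ln\hat R$ is at most $2\lambda^2h$, so it stays within $\lambda^2h$ of a constant. For suitable constants $\tilde\mu_i$, we therefore have

$$
\ln\tilde w_i=\tilde\mu_i-\beta(\alpha_i\tilde V+\gamma_i\tilde U)+e_i,\qquad|e_i|\le\zeta\equiv\lambda(4+\lambda)h. \tag{A1}
$$

The second step compares this curve with any solution of Eq. (10) at equal values of the forward light-cone coordinate. That coordinate increases strictly along both curves, and we now call it $U$. Define

$$
\rho=\frac1{\sum_j\alpha_jw_j},\quad\tilde\rho=\frac1{\sum_j\alpha_j\tilde w_j},\quad\rho_i=\rho w_i,\quad\tilde\rho_i=\tilde\rho\tilde w_i .
$$

Since $\tilde\rho_i\,dU=g_i\,ds$, we have

$$
\int_0^1\tilde\rho_i\,dU=1,\qquad\sum_i\alpha_i\tilde\rho_i=1,\qquad\tilde V(U)=\sum_i\gamma_i\int_U^1\tilde\rho_i. \tag{A2}
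$$

The same relations hold for $\rho_i$ and $V_*$. At equal $U$ the terms $\gamma_iU$ cancel, and Eq. (A1) gives

$$
\ln(\tilde w_i/w_i)=(\tilde\mu_i-\mu_i)-\beta\alpha_i(\tilde V-V_*)+e_i .
$$

Multiply by $\tilde\rho_i-\rho_i$, sum over $i$, and integrate. The first term on the right drops out by the first relation in Eq. (A2), and the second term by the second relation. This cancellation holds for every $\beta$. What remains is

$$
J\equiv\sum_i\int(\tilde\rho_i-\rho_i)\ln\frac{\tilde w_i}{w_i}\,dU\le\zeta D,\qquad D\equiv\sum_i\int|\tilde\rho_i-\rho_i|\,dU. \tag{A3}
$$

Let $d=\sum_i|\tilde w_i-w_i|$ and $\rho_<=\min(\rho,\tilde\rho)$. Pinsker's inequality states that $\sum_i\tilde w_i\ln(\tilde w_i/w_i)\ge d^2/2$, and likewise with $w$ and $\tilde w$ exchanged. Hence

$$
J\ge\int\rho_<\,d^2\,dU. \tag{A4}
$$

We have $|\tilde\rho-\rho|\le\frac12\rho\tilde\rho\,(\alpha_{\max}-\alpha_{\min})\,d$ and $\max(\rho,\tilde\rho)\le1/\alpha_{\min}$. It follows that

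$$
\sum_i|\tilde\rho_i-\rho_i|\le\rho_<d+|\tilde\rho-\rho|\le r\rho_<d .
$$

Since $\int\rho_<\,dU\le N$, the Cauchy–Schwarz inequality and Eqs. (A3) and (A4) give $D^2\le r^2NJ\le r^2N\zeta D$. Thus $D\le r^2N\zeta$.

Each $\tilde\rho_i-\rho_i$ has zero integral. The last relation in Eq. (A2) therefore yields

$$
|\tilde V-V_*|\le\tfrac12\delta D\le\tfrac12r^3\zeta,
$$

which is Eq. (12). For $h=0$ we get $D=0$. The densities $\rho_i$ determine $V$, $w_i$ and $n=\int\rho\,dU$, so the solution of Eq. (10) is unique.
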